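\documentclass[11pt]{article}

\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zp}{\ZZ/p\ZZ}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\mis}{mis}

\begin{document}

\title{Counting Sumsets in the Integers and Modulo a Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A subset of an abelian group is reducible if it equals $A+B$ for some sets with $\abs{A},\abs{B}\ge 2$. We find asymptotic formulas for the number of reducible subsets of $\Zp$ and of $\{1,\dots,n\}$. This closes an exponential gap left by Alon, Granville and Ubis, and confirms the growth rate $1.7548\dots$ predicted by a conjecture of theirs. The proof rests on a new bound for the number of maximal independent sets in a bipartite forbiddance graph.
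\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction} \label{sec:intro}

Call a subset $S$ of an abelian group \emph{reducible} if
\[
  S = A+B = \{a+b : a\in A,\ b\in B\}
\]
for some subsets $A$ and $B$ of the group with at least two elements each. We write $\Red(X)$ for the collection of reducible sets contained in $X$. In this paper $X$ is either the group $\Zp$, with $p$ an odd prime, or the interval $[n]=\{1,\dots,n\}\subset\ZZ$. Every set is trivially a sumset, as $S=S+\{0\}$, so $\abs{\Red(X)}$ is the number of nontrivial sumsets in $X$.

Reducible sets have long been known to be rare. Wirsing \cite{Wirsing} proved in 1953 that almost no infinite set of positive integers is reducible. For finite sets the question is equivalent to one about factoring polynomials over the Boolean semiring, in which $1+1=1$. It was raised in that form by Kim and Roush \cite{KR} and by Applegate, LeBrun and Sloane \cite{ALS}. Shitov \cite{Shitov} proved that $\abs{\Red([n])}=o(2^n)$, and Bienvenu and Geroldinger \cite{BG} showed that the proportion of reducible sets is exponentially small.

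The closest earlier work is that of Alon, Granville and Ubis \cite{AGU}. For each $k$ they showed that there is a constant $\mu_k$ with
\[
  \max_{A\subset\Zp,\ \abs{A}=k}\ \abs{\{A+B : B\subset\Zp\}} = \mu_k^{\,p+o(p)}.
\]
They proved that $\mu_k\to\sqrt2$, and that $\mu_2$ equals
\[
  \mu = 1.754877\dots, \qquad\text{the real root of } x(x-1)^2=1.
\]
For the total number of sumsets their results give
\begin{equation} \label{eq:AGU}
  \mu^{p+o(p)} \le \abs{\Red(\Zp)} \le 1.9602^{p+o(p)},
\end{equation}
and they remark that the base in the upper bound can be lowered to about $1.92$. We know of no later improvement. They conjectured that $\mu_k$ is strictly decreasing, which would imply that the lower bound in \eqref{eq:AGU} has the correct base. We prove that it does, and we determine the count up to a factor $1+o(1)$, in the integers as well.

\begin{theorem} \label{thm:main}
Let $\mu$ be as above.
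\begin{enumerate}
  \item (Modular case) There is a constant $\varepsilon>0$ such that, for odd primes $p$,
  \[
    \abs{\Red(\Zp)} = \frac{p-1}{2}\,\mu^p\,\bigl(1+O(e^{-\varepsilon p})\bigr).
  \]
  \item (Integer case) As $n\to\infty$,
  \[
    \abs{\Red([n])} \sim C\mu^n, \qquad\text{where } C=\frac{\mu^2+1}{\mu^2-2\mu+2}=2.5987\dots.
  \]
\end{enumerate}
\end{theorem}

We record two consequences of the theorem and its proof. The first includes the inequality $\mu_2>\mu_3$ of the conjecture in \cite{AGU}. We do not prove the later inequalities $\mu_3>\mu_4>\cdots$, which are not needed for the count.

\begin{corollary} \label{cor:muk}
For every $k\ge3$ we have $\mu_k\le 100/57=1.754385\ldots<\mu_2$.
\end{corollary}

\begin{corollary} \label{cor:boolean}
The number of reducible Boolean polynomials of degree $n$ with constant term $1$ is asymptotic to $C\mu^{n-2}$.
\end{corollary}

Sumsets of more restricted kinds are much scarcer. Green and Ruzsa \cite{GR} showed that $\Zp$ has $2^{p/3+o(p)}$ subsets of the form $A+A$, and the main theorem of \cite{AGU} says that it has $2^{p/2+o(p)}$ sumsets in which the sizes of both summands tend to infinity. The gap in \eqref{eq:AGU} therefore comes from summands of bounded size at least three.

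Our starting point is Zhao's enumeration of sets with more sums than differences \cite{Zhao:MSTD}. Zhao encodes the sets that avoid prescribed sums and differences as the independent sets of a \emph{forbiddance graph}. The graphs that are unions of cycles supply the main term of a union bound. Graphs of higher degree are shown to be negligible, with the help of the Kahn--Zhao inequality \cite{Kahn, Zhao:indep}. We follow the same plan, using a bipartite forbiddance graph whose \emph{maximal} independent sets correspond to sumsets. The new ingredient is Theorem~\ref{thm:mis}, which takes over the role of the Kahn--Zhao inequality.

Section~\ref{sec:union} sets up the union bounds. Section~\ref{sec:forbiddance} introduces the forbiddance graphs and estimates their numbers of maximal independent sets. Theorem~\ref{thm:main} and its corollaries are deduced in Section~\ref{sec:bounding}, and Section~\ref{sec:discussion} lists some problems that remain. The routine counts for cycles and paths are in the Appendix.

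%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Union bounds} \label{sec:union}

A set has the form $A+B$ exactly when it is a union of translates of $A$. The larger $A$ is, the more restrictive this should be, so we expect most reducible sets to have a summand with two elements. Accordingly, for $d\neq0$ put
\[
  \cF_d(X)=\{S\subset X : S=\{0,d\}+B \text{ for some } B\}.
\]
Equivalently, $S\in\cF_d(X)$ if for each $x\in S$ at least one of $x-d$ and $x+d$ lies in $S$. In particular $\cF_d=\cF_{-d}$. It is therefore enough to let $d$ range over the set $\Delta$, where $\Delta=\{1,\dots,(p-1)/2\}$ if $X=\Zp$ and $\Delta=\{1,\dots,n-1\}$ if $X=[n]$. Put also
\[
  \cE(X)=\{S\subset X : S=A+B \text{ for some } A,B \text{ with } \abs{A},\abs{B}\ge3\}.
\]
Every reducible set belongs to $\cE(X)$ or to some $\cF_d(X)$, and so
\begin{equation} \label{eq:upper}
  \abs{\Red(X)} \le \sum_{d\in\Delta}\abs{\cF_d(X)} + \abs{\cE(X)}.
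\end{equation}
Conversely, a member of $\cF_d(X)$ with at least three elements is reducible. For any $\Delta'\subset\Delta$, the Bonferroni inequality now gives
\begin{equation} \label{eq:lower}
  \abs{\Red(X)} \ge \sum_{d\in\Delta'}\abs{\cF_d(X)}
  - \sum_{\substack{d,e\in\Delta'\\ d<e}}\abs{\cF_d(X)\cap\cF_e(X)} - O(\abs{X}^2).
\end{equation}
We have to evaluate $\abs{\cF_d}$, and to show that the intersections and $\cE$ are negligible. The last task is by far the hardest.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Maximal independent sets of forbiddance graphs} \label{sec:forbiddance}

\subsection{The bipartite forbiddance graph}

Let $A$ be a finite subset of an abelian group $G$. If $T$ is the complement of $A+B$, then the elements of $A$ are forbidden as differences between $T$ and $B$. We define the \emph{forbiddance graph} $\cG(A)$ to have a left vertex $L_x$ and a right vertex $R_x$ for each $x\in G$, with $L_x$ adjacent to $R_y$ when $y-x\in A$. It is bipartite and $\abs{A}$-regular.

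For a finite graph $\Gamma$, let $\mis(\Gamma)$ be its number of maximal independent sets. The graph with no vertices has $\mis=1$. We write $N(\cdot)$ for the neighborhood of a vertex or a set, and $N[\cdot]$ for the closed neighborhood.

\begin{observation} \label{obs:mis}
In a finite bipartite graph $\Gamma$, the number of distinct sets $N(B)$, as $B$ ranges over sets of left vertices, is $\mis(\Gamma)$. In particular, if $G$ is finite, there are exactly $\mis(\cG(A))$ sets of the form $A+B$.
\end{observation}

This correspondence is standard. To $S=N(B)$ one associates the set consisting of the right vertices outside $S$ and the left vertices whose neighborhoods lie in $S$. The inverse map sends a maximal independent set to the set of right vertices that it omits.

\subsection{Forbidding two differences}

In this subsection $\cF_d=\cF_d(\Zp)$.

\begin{lemma} \label{lem:cycle}
For $d\ne0$ we have $\abs{\cF_d}=\mu^p+O(1)$.
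\end{lemma}

\begin{proof}
The graph $\cG(\{0,d\})$ is the cycle $C_{2p}$. Apply Observation~\ref{obs:mis} and Appendix~\ref{app:cycle}.
\end{proof}

\begin{lemma} \label{lem:overlap}
If $d,e\ne0$ and $e\neq\pm d$, then $\abs{\cF_d\cap\cF_e}\le(1-2^{-8})^{p/64}\abs{\cF_d}$.
\end{lemma}

\begin{proof}
After a dilation we may assume that $d=1$. Choose $S\in\cF_1$ uniformly at random. Let $E_x$ be the event that $x\in S$ and $x-e,x+e\notin S$. If any $E_x$ occurs, then $S\notin\cF_e$. Put
\[
  W_x=x+\{0,\ 1,\ e-1,\ e,\ e+1,\ -e-1,\ -e,\ -e+1\}.
\]
Given any member of $\cF_1$, insert $x$ and $x+1$, delete $x\pm e$, and then delete every element that is left with no neighbor at distance $1$. The resulting set lies in $\cF_1$, satisfies $E_x$, and agrees with the original outside $W_x$. Hence $E_x$ has probability at least $2^{-8}$ conditionally on any possible value of $S\setminus W_x$.

Each $W_x$ meets at most $64$ of the sets $W_y$, so we can select at least $p/64$ of these sets that are pairwise disjoint. The event $E_x$ depends only on $S\cap W_x$. The lemma follows by considering the selected events one after another.
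\end{proof}

\subsection{Forbidding three or more differences}

The graph $\cG(A)$ over $\Zp$ has at least $2^p$ independent sets, so a bound on all independent sets cannot help us. The Hujter--Tuza bound \cite{HT} on maximal independent sets in triangle-free graphs also gives only $2^p$. The bound of Ilinca and Kahn \cite{IK} for regular graphs is an asymptotic one for large degrees. We need a bound that is effective from degree three onwards, and we obtain it by using the ordering of $\ZZ$.

Fix $k\ge3$ and set
\[
  \theta=1.14,\qquad c=\frac2\theta=\frac{100}{57},\qquad \beta=\theta^{1/(k-1)},\qquad \alpha=\sqrt{2\beta}.
\]
Then $1.754<c<\mu$ and $\alpha^2\beta^{-k}=c$. Define the \emph{weight} of a finite graph $\Gamma$ by
\[
  \omega(\Gamma)=\alpha^{\abs{V(\Gamma)}}\beta^{-\abs{E(\Gamma)}}.
\]
A single edge has weight $2$, and a $k$-regular graph on $2N$ vertices has weight $c^N$.

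\begin{theorem} \label{thm:mis}
Let $A$ be a set of $k\ge3$ integers. Every finite induced subgraph $\Gamma$ of $\cG(A)$ satisfies
\[
  \mis(\Gamma)\le\omega(\Gamma).
\]
\end{theorem}

The proof is an induction in which we split into cases according to how a vertex is dominated. Such arguments go back to Moon and Moser \cite{MM}, and the use of a weight that depends on the degrees is known as ``measure and conquer'' \cite{FGK}. Here we branch at both ends of an edge, and the next lemma guarantees that a suitable edge is always present.

\begin{lemma} \label{lem:light}
Let $\Gamma$ be as in Theorem~\ref{thm:mis}, and let $L_xR_y$ be an edge of $\Gamma$ with $x+y$ as small as possible. Then $\deg L_x+\deg R_y\le k+1$.
\end{lemma}

\begin{proof}
Any other neighbor $R_{y'}$ of $L_x$ has $y'>y$, so $y'-x$ is an element of $A$ larger than $y-x$. Any other neighbor $L_{x'}$ of $R_y$ has $x'>x$, so $y-x'$ is an element of $A$ smaller than $y-x$. Thus the $\deg L_x+\deg R_y-1$ edges at $L_x$ or $R_y$ use distinct elements of $A$.
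\end{proof}

\subsection{Branching at an edge} \label{sec:branch}

Throughout this subsection, $\Gamma$ is a finite bipartite graph of maximum degree at most $k$, and \emph{we assume that $\mis\le\omega$ for every proper induced subgraph of $\Gamma$.} For $1\le j\le k$ put
\begin{equation} \label{eq:lambda}
  \lambda_j=\frac{\beta^{j-1}}{\alpha}=\frac{\beta^{j-3/2}}{\sqrt2},
  \qquad
  \rho_j=\lambda_j\lambda_k^{j-1}=\frac{\theta^{j-1}\beta^{j/2-1}}{2^{j/2}}.
\end{equation}
The $\lambda_j$ increase with $j$ and are less than $\theta/\sqrt2<0.807$. The $\rho_j$ decrease with $j$. For a vertex $w$ we write $\lambda(w)=\lambda_{\deg w}$, with the degree taken in $\Gamma$.

Let $uv$ be an edge. List the other neighbors of $u$ as $u_1,\dots,u_r$, and the other neighbors of $v$ as $v_1,\dots,v_s$. Define
\[
  \rho(u_i)=\prod_{w\in N[u_i]\setminus\{u\}}\lambda(w),\qquad
  P_u=\prod_{i=1}^r\lambda(u_i),\qquad
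  M_u=\sum_{i=1}^r\lambda(u_1)\cdots\lambda(u_{i-1})\,\rho(u_i).
\]
Note that $\rho(u_i)\le\rho_{\deg u_i}$. Define $\rho(v_j)$, $P_v$ and $M_v$ in the same way. Finally, define $Q$ by
\[
  \mis(\Gamma)=\tfrac12\beta^{r+s}\,Q\,\omega(\Gamma).
\]
The inequality we want is $\beta^{r+s}Q\le2$. When $r+s\le k-1$, it follows from $Q\le c$.

\begin{lemma} \label{lem:branch}
The following bounds hold.
\begin{enumerate}
  \item[(a)] $Q\le P_u+P_v+\min\{M_u,M_v\}$.
  \item[(b)] $Q\le P_u+P_v+\sum\rho(u_i)\rho(v_j)$, where the sum is over the nonadjacent pairs $u_i,v_j$.
  \item[(c)] Suppose that $r=1$, or that $r=s=2$ and at most one pair $u_i,v_j$ is adjacent. Then the two lists can be ordered so that $Q\le P_u+P_v+M_uM_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be a connected set of vertices containing $u$ and $v$, and let $J$ be a set with $N[J]\subset D$. If $I$ is a maximal independent set with $I\cap D=J$, then $I\setminus J$ is a maximal independent set of $\Gamma-D$. So the number of such $I$ is at most
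\begin{equation} \label{eq:delete}
  \mis(\Gamma-D)\le\omega(\Gamma-D)\le\tfrac12\beta^{r+s}\,\omega(\Gamma)\prod_{w\in D\setminus\{u,v\}}\lambda(w).
\end{equation}
To see the second inequality, first delete $u$ and $v$. This multiplies the weight by $\alpha^{-2}\beta^{r+s+1}=\frac12\beta^{r+s}$. Then delete the rest of $D$ in an order in which each vertex is adjacent to an earlier one. Deleting $w$ removes at most $\deg w-1$ further edges, and so multiplies the weight by at most $\lambda(w)$.

By \eqref{eq:delete} with $D=N[u]$, the sets containing $u$ contribute at most $P_u$ to $Q$. Likewise, those containing $v$ contribute at most $P_v$. Every other maximal independent set $I$ contains some $u_i$ and some $v_j$, and these two vertices are nonadjacent. Take $i$ and $j$ to be the least such indices.

For (a), classify these sets $I$ by $i$, and use $J=\{u_i\}$ and $D=\{v,u_1,\dots,u_{i-1}\}\cup N[u_i]$. The union is disjoint because $\Gamma$ is bipartite, so the total contribution is at most $M_u$. By symmetry it is also at most $M_v$.

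For (b), classify them by $(i,j)$, and use $J=\{u_i,v_j\}$ and $D=N[u_i]\cup N[v_j]$. The union is disjoint because $u_i$ and $v_j$ are nonadjacent and lie on opposite sides.

For (c), order the lists as follows. If $r=1$, put the neighbors of $u_1$ last among the $v_j$. If $r=s=2$, let the adjacent pair, if there is one, be $u_2,v_2$. In both cases, whenever $u_i$ and $v_j$ are nonadjacent there is no edge between $\{u_1,\dots,u_i\}$ and $\{v_1,\dots,v_j\}$. Therefore
\[
  D=\{u_1,\dots,u_{i-1}\}\cup N[u_i]\cup\{v_1,\dots,v_{j-1}\}\cup N[v_j]
\]
is a disjoint union. Apply \eqref{eq:delete} with $J=\{u_i,v_j\}$ and sum over $(i,j)$. The total is at most $M_uM_v$.
\end{proof}

\begin{lemma} \label{lem:leaf}
If $\Gamma$ has a vertex $u$ of degree $1$, then $\mis(\Gamma)\le\omega(\Gamma)$. If moreover $k=3$ and the neighbor of $u$ has degree at least $2$, then $\mis(\Gamma)\le0.951\,\omega(\Gamma)$.
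\end{lemma}

\begin{proof}
Lemma~\ref{lem:branch}(a) with $r=0$ gives $\mis(\Gamma)/\omega(\Gamma)\le\frac12\beta^s(1+\lambda_k^s)$. For $s=0$ the right side is $1$. For $s=1$ it is at most $\frac12\sqrt\theta\cdot1.807<1$, and for $2\le s\le k-1$ it is at most $\frac12\theta(1+0.807^2)<1$. When $k=3$, its values at $s=1$ and $s=2$ are $0.9503\dots$ and $0.916\dots$.
\end{proof}

To apply Lemma~\ref{lem:branch} we need numerical values. For fixed $j\ge2$, both expressions in \eqref{eq:lambda} are nonincreasing in $k$. Substituting the least admissible $k$ gives Table~\ref{tab:values}. The entries $.807$ are the general bound on $\lambda_j$.

\begin{table}[ht] \centering
\begin{tabular}{c|ccccc}
 & $j=2$ & $j=3$ & $j=4$ & $j=5$ & $j\ge6$ \\ \hline
$k=3$   & $(.731,\,.570)$ & $(.781,\,.475)$ & & & \\
$k\ge4$ & $(.723,\,.570)$ & $(.755,\,.470)$ & $(.789,\,.387)$ & $(.807,\,.314)$ & $(.807,\,.314)$ \\
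$k\ge5$ & & $(.743,\,.468)$ & $(.768,\,.383)$ & $(.807,\,.314)$ & $(.807,\,.314)$ \\
$k\ge6$ & & & $(.755,\,.381)$ & $(.807,\,.314)$ & $(.807,\,.314)$ \\
$k\ge7$ & & & $(.747,\,.379)$ & $(.764,\,.309)$ & $(.807,\,.252)$
\end{tabular}
\caption{Upper bounds for the pair $(\lambda_j,\rho_j)$, for $j\le k$. \label{tab:values}}
\end{table}

For $\kappa\ge0$ and $2\le\delta\le k$, define the increasing function
\[
  T_{\kappa,\delta}(t)=\max_{\delta\le j\le k}\,(\lambda_jt+\kappa\rho_j),
\]
and let $T_{\kappa,\delta}^{\,r}$ denote its $r$-th iterate.

\begin{lemma} \label{lem:iterate}
If $u_1,\dots,u_r$ all have degree at least $\delta$, then $P_u+\kappa M_u\le T_{\kappa,\delta}^{\,r}(1)$, whatever the order of the list. The same holds for $v$, with $s$ in place of $r$.
\end{lemma}

\begin{proof}
For the empty list we have $P+\kappa M=1$. Placing a vertex $w$ at the front of a list changes the value $t$ of $P+\kappa M$ to $\lambda(w)t+\kappa\rho(w)$.
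\end{proof}

\subsection{Proof of Theorem~\ref{thm:mis}: four or more differences} \label{sec:four}

We use induction on the number of vertices, so that Section~\ref{sec:branch} applies to $\Gamma$ and to all its induced subgraphs. Both $\mis$ and $\omega$ are multiplicative over components, and the theorem is trivial for graphs with at most one vertex. By Lemma~\ref{lem:leaf}, we may therefore assume that $\Gamma$ is connected and has minimum degree at least $2$. This reduction is valid for all $k\ge3$.

Now let $k\ge4$. Choose an edge $uv$ for which $\deg u+\deg v$ is least, with $1\le r\le s$. By this choice and Lemma~\ref{lem:light},
\[
  \deg u_i\ge s+1,\qquad \deg v_j\ge r+1,\qquad k\ge r+s+1.
\]
It suffices to prove that $Q\le1.754$ or that $\beta^{r+s}Q\le2$. In each case we use the last row of Table~\ref{tab:values} that the bounds $k\ge4$ and $k\ge r+s+1$ permit.

\begin{description}
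\item[Case 1: $r=s=1$.] By Lemma~\ref{lem:branch}(c) and the AM--GM inequality,
\[
  Q\le\lambda(u_1)+\lambda(v_1)+\rho(u_1)\rho(v_1)\le\max_{j\ge2}\,(2\lambda_j+\rho_j^2)\le1.771.
\]
Since $\beta^2\le\theta^{2/3}<1.092$, we have $\beta^2Q<2$.

\item[Case 2: $r=1$ and $s\ge2$.] Lemma~\ref{lem:branch}(c) gives $Q\le\lambda(u_1)+P_v+\rho(u_1)M_v$. From the table,
\[
  T_{.470,\,2}(1)\le.991 \qquad\text{and}\qquad T_{.387,\,2}(1)\le.944.
\]
Both numbers are below $1$, so they bound all later iterates as well. If $\deg u_1=3$, Lemma~\ref{lem:iterate} gives $Q\le.755+.991=1.746$. If $\deg u_1\ge4$, it gives $Q\le.807+.944=1.751$.

\item[Case 3: $r=s=2$.] Here $k\ge5$, and any edge whose ends both have degree $3$ can serve as $uv$. As $\Gamma$ is connected, either it is $3$-regular, or we can choose and label this edge so that one of $u_1,u_2$ has degree at least $4$.

If at least two of the four pairs $u_i,v_j$ are adjacent, then Lemma~\ref{lem:branch}(b) gives
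\[
  Q\le2(.807)^2+2(.468)^2<1.741.
\]
Otherwise Lemma~\ref{lem:branch}(c) applies. If $\Gamma$ is $3$-regular, then $\rho(u_i)=\rho(v_j)=\lambda_3^3\le.411$, so
\[
  Q\le2(.743)^2+(.411\cdot1.743)^2<1.62.
\]
If one of $u_1,u_2$ has degree at least $4$, then according as $\deg u_1$ is $3$, $4$ or larger,
\[
  M_u\le\max\{.468+.743\cdot.383,\ \ .383+.768\cdot.468,\ \ .314+.807\cdot.468\}<.754.
\]
Similarly $M_v\le.468+.743\cdot.468<.816$. Thus
\[
  M_uM_v\le\tfrac12(M_u^2+M_v^2)\le.377M_u+.408M_v.
\]
The first two iterates of $T_{.377,\,3}$ at $1$ are at most $.926$ and $.866$. Those of $T_{.408,\,3}$ are at most $.936$ and $.887$. Hence $Q\le.866+.887=1.753$.

\item[Case 4: $r=2$ and $s=3$.] Here $k\ge6$. The first two iterates of $T_{1,4}$ at $1$ are at most $1.136$ and $1.239$, so Lemma~\ref{lem:branch}(a) gives
\[
  Q\le(P_u+M_u)+P_v\le1.239+\lambda_k^3.
\]
If $k=6$, then $\lambda_k=\theta^{9/10}/\sqrt2<.796$, and $Q<1.744$. If $k\ge7$, then $Q<1.765$ and $\beta^5\le\theta^{5/6}<1.116$, so $\beta^5Q<2$.

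\item[Case 5: $r=s=3$.] Here $k\ge7$. The first three iterates of $T_{1/2,\,4}$ at $1$ are at most $.937$, $.890$ and $.855$. By Lemma~\ref{lem:branch}(a),
\[
  Q\le(P_u+\tfrac12M_u)+(P_v+\tfrac12M_v)\le1.71.
\]

\item[Case 6: $r\ge2$ and $s\ge4$.] Again $k\ge7$. The table shows that $T_{1,5}(1.32)\le1.32$, so $P_u+M_u\le1.32$. By Lemma~\ref{lem:branch}(a), $Q\le1.32+.807^4<1.745$.
\end{description}

These cases cover all pairs with $1\le r\le s$, which proves Theorem~\ref{thm:mis} for $k\ge4$.

\subsection{Proof of Theorem~\ref{thm:mis}: three differences}

Let $k=3$. As in Section~\ref{sec:four}, we may assume that $\Gamma$ has minimum degree at least $2$. This time Lemma~\ref{lem:branch} alone falls slightly short, and we gain the missing amount by finding a vertex of degree $1$ in one of the branches.

Take the edge $L_xR_y$ of Lemma~\ref{lem:light}. Both of its ends have degree $2$, and the proof of that lemma shows that $y-x$ is the middle element of $A$. By translating the labels on each side, we may assume that $x=y=0$ and $A=\{-a,0,b\}$ with $a,b>0$. Then
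\begin{equation} \label{eq:halfline}
  x'+y'\ge0 \quad\text{for every edge } L_{x'}R_{y'} \text{ of } \Gamma.
\end{equation}
Exchanging the two sides exchanges $a$ and $b$, so we may also assume that $a\le b$. With $u=L_0$ and $v=R_0$ we have
\[
  N[u]=\{L_0,R_0,R_b\},\qquad N[v]=\{R_0,L_0,L_a\}.
\]
If $a=b$, then $L_a$ and $R_b$ are adjacent, and Lemma~\ref{lem:branch}(b) gives $Q\le2\lambda_3<c$. So suppose that $a<b$.

We claim that one of $\Gamma-N[u]$ and $\Gamma-N[v]$ has a vertex of degree $1$ whose neighbor has degree at least $2$.

\begin{description}
\item[Case 1: $R_a$ is not a vertex of $\Gamma$.] The neighbors of $L_a$ are then $R_0$ and $R_{a+b}$. So $L_a$ has degree $1$ in $\Gamma-N[u]$. Its neighbor $R_{a+b}$ keeps its degree, because it is not adjacent to $L_0$.

\item[Case 2: $R_a$ is a vertex of $\Gamma$.] Its possible neighbors are $L_{2a}$, $L_a$ and $L_{a-b}$. The possible neighbors of $L_{a-b}$ are $R_{-b}$, $R_{a-b}$ and $R_a$, and the first two are excluded by \eqref{eq:halfline}. Since $\Gamma$ has minimum degree at least $2$, it does not contain $L_{a-b}$. The neighbors of $R_a$ are therefore $L_a$ and $L_{2a}$. So $R_a$ has degree $1$ in $\Gamma-N[v]$. Its neighbor $L_{2a}$ keeps its degree, because it is not adjacent to $R_0$.
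\end{description}

This proves the claim. By Lemma~\ref{lem:leaf}, the first inequality in \eqref{eq:delete} improves by a factor $0.951$ for $D=N[u]$ or for $D=N[v]$. Thus one of the terms $P_u,P_v$ in Lemma~\ref{lem:branch}(b) may be multiplied by $0.951$. Each of these terms is at least $\lambda_2>.73$. Using the AM--GM inequality and the first row of Table~\ref{tab:values}, we obtain
\[
  Q\le\max_{j=2,3}\,(2\lambda_j+\rho_j^2)-.049\cdot.73\le1.788-.035=1.753<c.
\]
Theorem~\ref{thm:mis} is now proved for all $k\ge3$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Bounding the number of reducible sets} \label{sec:bounding}

\subsection{Summands with at least three elements}

We first transfer Theorem~\ref{thm:mis} to $\Zp$. As in \cite{AGU}, a summand of bounded size can be treated as a set of integers.

\begin{lemma} \label{lem:small}
Fix $k\ge3$. Uniformly over $A\subset\Zp$ with $\abs{A}=k$, the number of sets of the form $A+B$ is at most $c^{p+o(p)}$.
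\end{lemma}

\begin{proof}
Dilating or translating $A$ does not change the count. By Dirichlet's theorem on simultaneous approximation, we may therefore assume that $A\subset\{0,\dots,\ell\}$ with $\ell=O(p^{1-1/k})$. Write $B=B_1\cup B_2$, where $B_1\subset\{0,\dots,p-\ell-1\}$ and $B_2\subset\{p-\ell,\dots,p-1\}$. There are $2^\ell$ choices for $B_2$.

The sum $A+B_1$ can be computed in $\ZZ$. Let $\Gamma$ be the subgraph of the integer forbiddance graph induced by $L_0,\dots,L_{p-\ell-1}$ and $R_0,\dots,R_{p-1}$. It has $2p-\ell$ vertices and $k(p-\ell)$ edges. By Observation~\ref{obs:mis} and Theorem~\ref{thm:mis}, the number of sets $A+B_1$ is
\[
  \mis(\Gamma)\le\alpha^{2p-\ell}\beta^{-k(p-\ell)}=\alpha^\ell c^{p-\ell}\le c^p.
\]
So there are at most $2^\ell c^p$ sets $A+B$.
\end{proof}

Corollary~\ref{cor:muk} follows at once. When both summands are large, the main theorem of \cite{AGU} would be more than enough for us. To keep the paper self-contained we prove a weaker bound, by the graph container argument of Kleitman and Winston \cite{KW} and Sapozhenko \cite{Sap}.

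\begin{lemma} \label{lem:large}
Let $K=10^4$. The number of sets $A+B\subset\Zp$ with $\abs{A},\abs{B}\ge K$ is $O(1.72^p)$.
\end{lemma}

\begin{proof}
Let $T$ be the complement of $A+B$, and choose $A'\subset A$ with $\abs{A'}=K$. In $\cG(A')$, regard $B$ as a set of left vertices and $T$ as a set of right vertices. There are no edges between them.

Start with $T_0=\emptyset$. As long as some vertex of $T$ has at least $100$ neighbors outside $N(T_0)$, add it to $T_0$. The process stops with $\abs{T_0}\le p/100$. Let $B^*$ be the set of left vertices outside $N(T_0)$, and let $T^*$ be the set of right vertices with fewer than $100$ neighbors in $B^*$. Then $B\subset B^*$ and $T\subset T^*$. Counting the edges at $B^*$ gives $K\abs{B^*}\le100p+K(p-\abs{T^*})$, that is,
\[
  \abs{B^*}+\abs{T^*}\le1.01p.
\]
The pair $(B^*,T^*)$ is determined by $A'$ and $T_0$. Since the binary entropy of $0.01$ is less than $0.081$, there are at most $p^K2^{0.081p}$ such pairs. Exchanging the roles of $A$ and $B$, we obtain in the same way sets $A^*\supset A$ and $T^{**}\supset T$ with $\abs{A^*}+\abs{T^{**}}\le1.01p$.

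If $T^*$ or $T^{**}$ has size at most $0.7p$, we specify $T$ directly. This accounts for at most $2p^K2^{0.781p}$ sumsets. Otherwise $\abs{A^*},\abs{B^*}\le0.31p$, and we specify $A$ and $B$. This accounts for at most $p^{2K}2^{0.782p}$ sumsets. Finally, $2^{0.782}<1.72$.
\end{proof}

\begin{proposition} \label{prop:E}
We have $\abs{\cE(\Zp)}\le c^{p+o(p)}$.
\end{proposition}

\begin{proof}
Let $A$ be the smaller summand. If $\abs{A}\ge K$, use Lemma~\ref{lem:large}. There are at most $p^K$ sets $A$ with $3\le\abs{A}<K$, and Lemma~\ref{lem:small} applies to each of them.
\end{proof}

\subsection{Modular case}

By Lemma~\ref{lem:cycle},
\[
  \sum_{d\in\Delta}\abs{\cF_d(\Zp)}=\frac{p-1}2\,\mu^p+O(p).
\]
Apply \eqref{eq:upper} with Proposition~\ref{prop:E}, and apply \eqref{eq:lower} with $\Delta'=\Delta$ and Lemma~\ref{lem:overlap}. We get
\[
  -O\bigl(p^2(1-2^{-8})^{p/64}\mu^p\bigr)\le\abs{\Red(\Zp)}-\frac{p-1}2\,\mu^p\le c^{p+o(p)}.
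\]
Since $c<\mu$, this is the first part of Theorem~\ref{thm:main}.

\subsection{Integer case}

Let $p$ be the least prime greater than $n$, so that $p=n+o(n)$. Reduction modulo $p$ is injective on $[n]$. It is also injective on both summands of any nonempty sumset in $[n]$, since each summand has diameter less than $n$. It therefore embeds $\cE([n])$ in $\cE(\Zp)$ and $\cF_d([n])$ in $\cF_d(\Zp)$. By Proposition~\ref{prop:E} and Lemmas~\ref{lem:cycle} and~\ref{lem:overlap}, for fixed positive integers $d\ne e$,
\begin{equation} \label{eq:int-errors}
  \abs{\cE([n])}=o(\mu^n) \qquad\text{and}\qquad \abs{\cF_d([n])\cap\cF_e([n])}=o(\mu^n).
\end{equation}

Let $f(\ell)=\abs{\cF_1([\ell])}$. Appendix~\ref{app:path} shows that
\begin{equation} \label{eq:f}
  f(\ell)\sim\gamma\mu^\ell \quad\text{with } \gamma=\frac{\mu^2+1}{2\mu^2-2\mu+3},
  \qquad\text{and}\qquad f(\ell)\le\tfrac34\mu^\ell \quad\text{for } \ell\ge1.
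\end{equation}
For $d<n$, the residue classes modulo $d$ divide $[n]$ into $d$ progressions, of positive lengths $\ell_1,\dots,\ell_d$. The condition defining $\cF_d$ acts on each progression separately, so $\abs{\cF_d([n])}=f(\ell_1)\cdots f(\ell_d)$. By \eqref{eq:f}, the ratio $\abs{\cF_d([n])}/\mu^n$ is at most $(3/4)^d$, and it tends to $\gamma^d$ for each fixed $d$. Now \eqref{eq:upper}, \eqref{eq:int-errors} and dominated convergence give
\[
  \limsup_{n\to\infty}\frac{\abs{\Red([n])}}{\mu^n}\le\sum_{d\ge1}\gamma^d=\frac{\gamma}{1-\gamma}=C.
\]
For any fixed $m$, \eqref{eq:lower} with $\Delta'=\{1,\dots,m\}$ and \eqref{eq:int-errors} show that the lower limit is at least $\gamma+\dots+\gamma^m$. Letting $m\to\infty$ finishes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:boolean}]
Multiplying Boolean polynomials amounts to adding their sets of exponents. So we have to count the reducible subsets of $\{0,\dots,n\}$ that contain both $0$ and $n$. Reducibility is invariant under translation, and inclusion--exclusion shows that their number is
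\[
  \abs{\Red([n+1])}-2\abs{\Red([n])}+\abs{\Red([n-1])}\sim C\mu^{n-1}(\mu-1)^2=C\mu^{n-2}. \qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Discussion and further directions} \label{sec:discussion}

The proof also describes a typical reducible set $S$ in $\Zp$ or in $[n]$. Outside a vanishing proportion of cases, $S$ lies in exactly one $\cF_d$ with $d\in\Delta$, and it does not lie in $\cE$. Every nontrivial decomposition of such an $S$ has a translate of $\{0,d\}$ as one of its summands.

The constant $100/57$ was chosen to lie just below $\mu$ while keeping the case analysis short, and we do not expect it to be close to $\mu_3$. It would be interesting to determine $\mu_3$. The inequalities $\mu_k>\mu_{k+1}$ for $k\ge3$, conjectured in \cite{AGU}, seem to call for a direct comparison between forbiddance graphs of different degrees.

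One can also ask for $\abs{\Red(G)}$ when $G$ is an arbitrary finite abelian group. As in \cite{Zhao:MSTD}, elements of small order affect the growth rate. If $d$ has order $4$, then $\cG(\{0,d\})$ is a union of $8$-cycles. Hence $\abs{\cF_d(G)}=10^{\abs{G}/4}$, and $10^{1/4}=1.778\ldots>\mu$. Lemma~\ref{lem:light} relies on an ordering, so summands that lie in a coset of a small subgroup would need a different argument.

\appendix

\section{Counting for cycles and paths}

\subsection{The cycle $C_{2p}$} \label{app:cycle}

Consecutive elements of a maximal independent set in a cycle are at distance $2$ or $3$. Label each vertex by its distance from the most recent element of the set, going around the cycle in a fixed direction. This identifies the maximal independent sets of $C_N$ with the closed walks of length $N$ in the digraph with arcs $0\to1$, $1\to0$, $1\to2$ and $2\to0$. Its adjacency matrix has characteristic polynomial $x^3-x-1$. So $\mis(C_N)$ is the sum of the $N$-th powers of the roots of this polynomial, the $N$-th Perrin number (see F\"uredi \cite{Furedi}).

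The real root $\psi>1$ satisfies $\psi^2(\psi^2-1)^2=1$, so $\psi^2=\mu$. The other two roots have modulus $\psi^{-1/2}<1$. Therefore $\mis(C_{2p})=\mu^p+O(1)$.

\subsection{The path} \label{app:path}

The number $f(\ell)$ counts binary words of length $\ell$ in which no maximal run of ones has length $1$. Such a word is a sequence of runs of ones, possibly empty, separated by single zeros. A run has generating function $E=1+z^2/(1-z)$, so
\[
  \sum_{\ell\ge0}f(\ell)z^\ell=\frac{E}{1-zE}=\frac{1-z+z^2}{1-2z+z^2-z^3}=\frac{1+z^3}{1-z-z^2-z^4}.
\]
The unique pole of smallest modulus is the simple pole at $1/\mu$. Partial fractions give $f(\ell)\sim\gamma\mu^\ell$ with
\[
  \gamma=\frac{\mu^3-\mu^2+\mu}{2\mu^2-2\mu+3}=\frac{\mu^2+1}{2\mu^2-2\mu+3}=0.7221\dots.
\]
The values $f(1),\dots,f(4)$ are $1,2,4,7$, and each satisfies $f(\ell)\le\frac34\mu^\ell$. For $\ell\ge5$, both $f(\ell)$ and $\mu^\ell$ obey the recurrence $g(\ell)=g(\ell-1)+g(\ell-2)+g(\ell-4)$. The inequality therefore holds for all $\ell\ge1$, which proves \eqref{eq:f}.

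%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
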